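\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\RR}{\mathbf R}
\newcommand{\UU}{\mathbf U}
\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\to}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mot}[thm]{Motto}
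\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{The Uplifting Pattern in ghost coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florence's Uplifting Pattern lifts an equivariant extension of vector bundles to the ring scheme $\W_2^{[r]}$, after a group-change and a base-change. We prove it by writing down the lifted cocycle in ghost coordinates. The group-change is the original one. The base-change is a single torsor under a vector bundle, different from the original uplifting scheme. Some modification is unavoidable: over that scheme, we give a counterexample of rank one. We also recover the Pattern over the original scheme, in general on a neighbourhood of the fibre at $p$, and everywhere under a condition on determinants that the original proof uses implicitly.
\end{abstract}

\maketitle
\tableofcontents

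\section{Introduction.}

\noindent The aim of this text is to give a short proof of the main result of \cite{F}, the Uplifting Pattern. That result was designed for the approach of De Clercq and Florence to the Norm Residue Isomorphism Theorem \cite{DCF3}. It addresses the following problem.

Let $p$ be a prime, let $r\geq 0$, and put $q:=p^{r+1}$. Let $\Gamma$ be a smooth affine group scheme over a $p$-torsion-free affine scheme $S$. Consider an extension of $\Gamma$-equivariant vector bundles
\[ \mathcal E: 0\to V\to E\to \O_S\to 0, \]
and an equivariant lift $V_\RR$ of $V$, to a bundle over the ring scheme $\RR=\W_2^{[r]}$. (For $r=0$, this is $\W_2$.) One wants a lift of $\mathcal E$ whose kernel is $V_\RR$, or its cyclotomic twist $V_\RR[1]$. Two operations are allowed: replacing $\Gamma$ by its \textit{suspension}, which is an extension of $\Gamma$ by $\Sym^q(V)$, and replacing $S$ by an equivariant torsor under a vector bundle.

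In \cite{F}, it is assumed that $V_\RR$ comes from a $\W_{r+2}$-bundle. The torsor is the \textit{uplifting scheme} $\UU$, which parametrises $r+1$ lifts of frobenius. Divided and exterior powers turn these lifts into a linear map $\psi$ defined on $\Sym^q(V)$. A comparison of extensions of Witt modules, through Baer sums and connecting arrows, then promotes $\psi$ to an $\RR$-linear map.

We dispense with both steps. In ghost coordinates, a section of $V_\RR$ is a pair of vectors subject to one congruence. We take for base-change the scheme $\X$ of all linear maps $\psi$ that respect this congruence. If $C$ is a cocycle of $\mathcal E$, a point of the suspension is a pair $(g,s)$ with $s\equiv C(g)^q$ mod $p$, and the lifted cocycle is
\[ (g,s)\longmapsto (C(g),\psi(s)). \]
This proves the Pattern for all $p$, $r$, $\Gamma$ and $\mathcal E$, twist included, and with no need for a $\W_{r+2}$-bundle (Proposition \ref{PropUP}).\\

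\noindent The reader should be warned that passing from $\UU$ to $\X$ is also a correction. \textit{With the base-change $\UU$, Propositions 14.4 and 14.10 of \cite{F} are false in the generality stated there} (Proposition \ref{PropCounter}). Their proof identifies the line bundles $\Det(V^{(1)})$ and $\Det(V)^{\otimes p}$, in \cite[Definition 12.10]{F}. These agree mod $p$, but they need not be equivariantly isomorphic over $S$. We show that both Propositions do hold over $\UU$ whenever this identification is available. In all cases, they hold over an invariant open subscheme of $\UU$ containing the fibre at $p$ (Proposition \ref{PropU}).\\

\noindent Here is how the text is arranged, and what it owes to earlier work.
\begin{itemize}
\item Section \ref{SecGhost} describes $\RR$-bundles by congruences. For Witt vectors, such a description is classical (see e.g. \cite{Bo}). For bundles, it is the easy half of Milnor patching \cite[\S 2]{Mi}.
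\item Section \ref{SecX} introduces $\X$, which is a dilatation in the sense of \cite[\S 3.2]{BLR}. That a map such as $\psi$ is the right tool is an idea of \cite{F}. Our contribution is to take the universal one.
\item Section \ref{SecSusp} rewrites the suspension of \cite{F} in ghost coordinates.
\item Section \ref{SecUP} proves the Pattern. Up to that point, the argument relies on definitions and Yoneda's Lemma.
\item Section \ref{SecU} is only needed to get back to $\UU$. It quotes two classical facts, on resultants and on traces. That a lift of frobenius gives a splitting, through its divided Jacobian, is known from \cite{MS} and \cite{BTLM}; see also \cite{AWZ}. The normalised trace that we use is modelled on the operator $\psi$ of Dwork and of Fontaine.
\end{itemize}
No result of \cite{F} is used. We cite it to match our objects with those defined there.

\section{Notation, conventions.}

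\noindent The prime $p$ is arbitrary, $r\geq 0$ is fixed, and $q:=p^{r+1}$. The symbol $\equiv$ means congruence mod $p$. The base is $S=\Spec(A)$, for a $p$-torsion-free ring $A$. Vector bundles have constant positive rank. We identify them with their affine spaces, and write $V_B:=V\otimes_A B$.

\subsection{Test rings.}
A \textit{test ring} is a flat $A$-algebra $B$. It is $p$-torsion-free. Flat affine $S$-schemes are stable under products. By Yoneda's Lemma, morphisms between them can thus be defined, and identities such as the axioms of a group action can be checked, on points with values in test rings. All our formulas are to be read in this way. The resulting morphisms of schemes can of course be reduced mod $p$ afterwards.

\subsection{Equivariant bundles.}
Let $\RR$ be a ring scheme over $\Z$. An $\RR$-bundle over a scheme $Y$ is a scheme in $\RR$-modules, Zariski-locally on $Y$ isomorphic to $\RR^d$. If a group scheme $\Gamma$ acts on $Y$, a $\Gamma\RR$-bundle is an $\RR$-bundle with an $\RR$-linear action of $\Gamma$, covering the action on $Y$. For $\RR=\W_1=\A^1$, one speaks of $\Gamma$-bundles. Scalars are extended along a homomorphism of ring schemes, by applying it to transition matrices and to the matrices of the action.

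\section{Ghost coordinates.}\label{SecGhost}

\subsection{The ring scheme $\RR$.}

\begin{defi}\label{DefiR}
For a $p$-torsion-free ring $B$, consider the subring
\[ \RR(B):=\{(a,b)\in B\times B,\ b\equiv a^q\}\subset B\times B. \]
Writing $b=a^q+pz$, one sees that this functor is represented by $\Spec(\Z[a,z])$. This defines a ring scheme $\RR$ over $\Z$. Denote the two projections by $\rho,\Frob:\RR\to\W_1$.
\end{defi}

\noindent Let $w_j(x):=x_0^{p^j}+px_1^{p^{j-1}}+\dots+p^jx_j$ be the ghost components of a Witt vector. Since
\[ w_{r+1}(x)=x_0^q+p\,w_r(x_1,\dots,x_{r+1}), \]
there is a homomorphism of ring schemes $\pi:=(w_0,w_{r+1}):\W_{r+2}\to\RR$. It induces the identity on the quotients $\W_1$, and $w_r:\W_{r+1}\to\W_1$ on the kernels. Hence $\RR$ is the push-forward $\W_2^{[r]}$ of \cite[Definition 10.1]{F}.

\subsection{$\RR$-bundles.}
Let $V_\RR$ be an $\RR$-bundle over a $p$-torsion-free scheme $Y$. Extending scalars along $\rho$ and $\Frob$ gives two vector bundles, denoted by $V$ and $V'$. One says that $V_\RR$ \textit{lifts} $V$. [In \cite{F}, $V'$ is denoted by $V^{[1]}$.]

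A local basis of $V_\RR$ induces bases $(e_i)$ of $V$ and $(e'_i)$ of $V'$. For $v=\sum a_ie_i$, put
\[ v^{[q]}:=\sum a_i^qe'_i\in V'/pV'. \]
A matrix with entries in $\RR$ is a pair of matrices $(g,g')$ with $g'_{ij}\equiv g_{ij}^q$. Therefore $v\mapsto v^{[q]}$ does not depend on the basis, and commutes with morphisms of $\RR$-bundles.

\begin{lem}\label{LemGhost}
The natural map $V_\RR\to V\times V'$ identifies sections of $V_\RR$ with pairs $(v,w)$ such that $w\equiv v^{[q]}$. Scalars act by $(a,b)(v,w)=(av,bw)$.
\end{lem}

\begin{dem}
The claim is local on $Y$. For $V_\RR=\RR^d$, it is Definition \ref{DefiR}.
\end{dem}

\subsection{The cyclotomic twist.}
Put $\GG_{a/m}:=\Ker(\rho:\RR^\times\to\GG_m)$. Its points in a test ring are the pairs $(1,\chi)$, where $\chi$ is a unit and $\chi\equiv 1$. As a scheme, it is $\Spec(\Z[z,(1+pz)^{-1}])$. For an $S$-group scheme $\Gamma$, put $\Gamma_1:=\Gamma\times\GG_{a/m}$. It acts on $\Gamma$-equivariant objects through its first factor. If $V_\RR$ is a $\Gamma\RR$-bundle, its twist $V_\RR[1]$ is the same $\RR$-bundle, on which $\GG_{a/m}$ now acts by scalars:
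\begin{equation}\label{EqTwist}
(g,\chi)\cdot(v,w)=(gv,\chi\, gw).
\end{equation}

\section{Base-change: the retraction scheme.}\label{SecX}

\noindent From now on, $\Gamma$ is a smooth affine $S$-group scheme, and $V_\RR$ is a $\Gamma\RR$-bundle over $S$.

\begin{defi}\label{DefiX}
For a test ring $B$, let $\X(B)$ be the set of $B$-linear maps
\[ \psi:\Sym^q(V_B)\to V'_B,\qquad\text{such that }\ \psi(v^q)\equiv v^{[q]}\ \text{ for all }v\in V_B. \]
Let $\Gamma$ act on $\X$ by $g\cdot\psi:=g\psi g^{-1}$. Call $\X$ the retraction scheme of $V_\RR$.
\end{defi}

\noindent Mod $p$, both sides of the congruence are additive in $v$, and homogeneous of degree $q$. It is thus enough to check it on generators of $V$. In particular, $\X$ is a functor.

\begin{lem}\label{LemX}
The functor $\X$ is represented by a $\Gamma$-equivariant torsor under a $\Gamma$-bundle $K$. In particular, $\X\to S$ is smooth, affine and surjective.
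\end{lem}

\begin{dem}
Let $K\subset\Hom(\Sym^q(V),V')$ consist of the maps $\kappa$ with $\kappa(v^q)\equiv 0$ for all $v$. In a local basis, an element of $K$ takes arbitrary values in $pV'$ on the monomials $e_i^q$, and arbitrary values in $V'$ on the other monomials. So $K$ is a vector bundle, whose formation commutes with extension to test rings. It is stable under $\Gamma$. When non-empty, $\X(B)$ is a coset of $K_B$. Locally on $S$, a point of $\X$ is obtained by sending $e_i^q$ to $e'_i$, and the other monomials to $0$. Thus $\X$ is a Zariski torsor under $K$.
\end{dem}

\begin{rem}
Filtering functions on $\X$ by their degree gives an invariant filtration, with graded pieces $\Sym^n(K^\vee)$. Like the uplifting scheme, $\X$ is therefore well-filtered over $S$, in the sense of \cite[\S 11]{F}.
\end{rem}

\section{Group-change: suspension.}\label{SecSusp}

\noindent Consider an extension of $\Gamma$-bundles over $S$,
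\[ \mathcal E:0\to V\to E\to\O_S\to 0. \]
As $S$ is affine, we can pick $e\in E$ above $1$. Put $C(g):=ge-e$. Then $C:\Gamma\to V$ satisfies $C(gh)=C(g)+gC(h)$. Raising to the $q$-th power in $\Sym(V)$ gives
\begin{equation}\label{EqCq}
C(gh)^q\equiv C(g)^q+g\,C(h)^q.
\end{equation}

\begin{defi}\label{DefiSusp}
For a test ring $B$, put
\[ \Gamma_1'(B):=\{(g,\chi,s)\in\Gamma_1(B)\times\Sym^q(V_B),\ s\equiv C(g)^q\}, \]
with the product
\[ (g,\chi,s)(h,\chi',t):=(gh,\ \chi\chi',\ s+\chi\, gt). \]
Denote by $\Gamma'\subset\Gamma_1'$ the subgroup defined by $\chi=1$.
\end{defi}

\noindent By \eqref{EqCq}, and since $\chi\equiv1$, this is a subgroup of the semi-direct product $\Sym^q(V)\rtimes\Gamma_1$. Writing $s=C(g)^q+pz$ identifies it with the scheme $\Gamma_1\times\Sym^q(V)$. Thus $\Gamma'_1$ is a smooth affine $S$-group scheme. The projection $\gamma_1:\Gamma_1'\to\Gamma_1$ has a scheme-theoretic section, and its kernel is $\Sym^q(V)$, twisted by the character $\chi$.

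\begin{rem}\label{RemSame}
These are the groups of \cite[Definitions 14.1 and 14.9]{F}. There, one starts from the module $\RR(V)$ of global sections of the Teichm\"uller lift of $\O(1)$, on $\P(V)$. The two line bundles attached to this lift are $\O(1)$ and $\O(q)$. Applied to $Y=\P(V_B)$, Lemma \ref{LemGhost} gives
\[ \RR(V)(B)=\{(v,s)\in V_B\times\Sym^q(V_B),\ s\equiv v^q\}. \]
The suspension is then defined as the subgroup of $\RR(V)[1]\rtimes\Gamma_1$ where $v=C(g)$. This is Definition \ref{DefiSusp}.
\end{rem}

\section{The Uplifting Pattern.}\label{SecUP}

\begin{mot}
To lift a cocycle to $\RR$, it is enough to lift its $q$-th power across $p$.
\end{mot}

\begin{prop}[The Uplifting Pattern]\label{PropUP}
Let $S$ be a $p$-torsion-free affine scheme, and let $\Gamma$ be a smooth affine $S$-group scheme. Let $\mathcal E$ be an extension of $\O_S$ by a $\Gamma$-bundle $V$, and let $V_\RR$ be a $\Gamma\RR$-bundle lifting $V$.

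After the group-change $\Gamma_1'\to\Gamma$ and the base-change $\X\to S$, the extension $\mathcal E$ lifts to an extension of $\Gamma'_1\RR$-bundles over $\X$,
\[ 0\to V_\RR[1]\to E_\RR\to\RR(\O_\X)\to 0, \]
which is split if one forgets the action. Restricting to $\Gamma'$ gives a lift with kernel $V_\RR$.
\end{prop}

\begin{dem}
Let $B$ be a test ring. For $\alpha=(g,\chi,s)\in\Gamma'_1(B)$ and $\psi\in\X(B)$, put
\[ c(\alpha,\psi):=(C(g),\psi(s)). \]
Since $\psi(s)\equiv\psi(C(g)^q)\equiv C(g)^{[q]}$, this pair belongs to $V_\RR(B)$, by Lemma \ref{LemGhost}. Let $\alpha$ act on $V_\RR(B)$ by \eqref{EqTwist}, and on $\X(B)$ through $g$. For $\beta=(h,\chi',t)$, compute
\begin{align*}
c(\alpha\beta,\psi)&=\big(C(g)+gC(h),\ \psi(s)+\chi\, g\,(g^{-1}\psi g)(t)\big)\\
&=c(\alpha,\psi)+\alpha\cdot c(\beta,\alpha^{-1}\cdot\psi).
\end{align*}
This cocycle relation says that the formula
\[ \alpha\cdot(\psi,m,a):=\big(\alpha\cdot\psi,\ \alpha\cdot m+a\,c(\alpha,\alpha\cdot\psi),\ a\big) \]
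defines an action of $\Gamma'_1$ on $E_\RR:=\X\times_S(V_\RR\oplus\RR)$. The action is $\RR$-linear, and makes $E_\RR$ an extension of $\RR(\O_\X)$ by $V_\RR[1]$. After extending scalars along $\rho$, it reads on fibres as $(v,a)\mapsto(gv+aC(g),a)$. This is the action on $E=V\oplus\O_S\,e$.
\end{dem}

\begin{rem}
With the notation of Remark \ref{RemSame}, the arrow $\Psi:\RR(V)\to V_\RR$ of \cite[Lemma 12.14, Definition 12.18]{F} is just $(v,s)\mapsto(v,\psi(s))$.
\end{rem}

\begin{rem}
The link with cyclotomic pairs \cite[Propositions 14.5 and 14.12]{F} involves only the group-change, which we have not altered.
\end{rem}

\section{Back to the uplifting scheme.}\label{SecU}

\noindent By pull-back, the Pattern holds over every $\Gamma$-scheme that maps equivariantly to $\X$. We now determine to what extent this applies to the base-change of \cite{F}.

\subsection{The trace of a frobenius lift.}
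We quote two classical facts.

\begin{itemize}
\item[(R)] (See \cite{Jou}.) The resultant $\Res(F)$ of $m$ forms $F_1,\dots,F_m$, of degree $p$ in $x_1,\dots,x_m$, is a polynomial over $\Z$ in their coefficients, equal to $1$ when $F_i=x_i^p$. Over an algebraically closed field, it vanishes if and only if the forms have a non-trivial common zero. For square matrices $g$ and $h$, one has
\[ \Res(h\circ F\circ g)=\det(h)^{p^{m-1}}\det(g)^{p^m}\Res(F). \]
\item[(T)] (Tate \cite[Appendix]{MR}, Scheja and Storch \cite{SS}.) Let $Q$ be a Noetherian ring, and assume that $D=Q[x_1,\dots,x_m]/(f_1,\dots,f_m)$ is finite over $Q$. Then $D$ is projective over $Q$, and there is a $Q$-linear form $\ell$ on $D$ such that $\Tr_{D/Q}(b)=\ell\big(b\det(\partial f_i/\partial x_j)\big)$ for all $b\in D$.
\end{itemize}

Let $M_2$ be a $\W_2$-bundle of rank $m$, over a test ring $B$. Section \ref{SecGhost}, for $r=0$, provides vector bundles $M$, $M'$ and a map $x\mapsto x^{[p]}$. Put
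\[ L(M_2):=\Det(M)^{\otimes p}\otimes\Det(M')^{-1}. \]
A local basis of $M_2$ determines a generator of this line bundle. Its class mod $p$ is independent of the basis. We denote it by $1$, and use it to trivialise $L(M_2)$ mod $p$.

\begin{defi}
A frobenius lift for $M_2$ is a linear map $F:M'\to\Sym^p(M)$, such that $F(x^{[p]})\equiv x^p$ for all $x\in M$.
\end{defi}

\begin{lem}\label{LemTrace}
There is an integer $k\geq1$, depending only on $p$ and $m$, with the following property. To a frobenius lift $F$, one can attach
\[ \delta\in L(M_2)^{\otimes k}\qquad\text{and a linear map}\qquad\theta:\Sym^p(M)\to M'\otimes L(M_2)^{\otimes k}, \]
such that $\delta\equiv1$, and $\theta(x^p)\equiv x^{[p]}$ for all $x\in M$. They are compatible with change of test ring, and with isomorphisms of pairs $(M_2,F)$.
\end{lem}

\begin{dem}
A local basis of $M_2$ gives bases $(x_i)$ of $M$ and $(y_i)$ of $M'$, in which
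\[ F_i:=F(y_i)=x_i^p+pG_i, \]
for unique forms $G_i$ of degree $p$. Consider first the generic case, over the polynomial ring $\Lambda$ generated over $\Z$ by the coefficients of the $G_i$. By (R), $\Res(F)\equiv1$. Put $\Lambda_0:=\Lambda[\Res(F)^{-1}]$, and consider
\[ Q:=\Lambda_0[y_1,\dots,y_m]\to D:=\Lambda_0[x_1,\dots,x_m]=Q[x_1,\dots,x_m]/(F_i-y_i). \]
By (R), the $F_i$ define the empty subscheme of $\P^{m-1}_{\Lambda_0}$. The ideal they generate thus contains all forms of large degree, so that $D$ is finite over $Q$, by induction on the degree. By (T), $D$ is projective over the domain $Q$. Its rank is $p^m$, as one sees mod $p$. Each $\partial F_i/\partial x_j$ is divisible by $p$. By (T) again, $\Tr_{D/Q}$ is divisible by $p^m$. Hence
\[ t:=p^{-m}\,\Tr_{D/Q}:D\to Q \]
is a $Q$-linear map with $t(1)=1$, so that $t(F_i)=y_i$. It preserves degrees, if $y_i$ is given degree $p$. It thus sends forms of degree $p$ in $x$ to linear forms in $y$. Choose $n\geq1$ such that $\Res(F)^n$ clears the denominators of this restriction, and set
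\[ \delta:=\Res(F)^n,\qquad\theta:=\delta\cdot t|_{\Sym^p(M)},\qquad k:=np^{m-1}. \]
These have coefficients in $\Lambda$, and $\theta\circ F=\delta\cdot\Id$.

Specialising along $\Lambda\to B$ defines $\delta$ and $\theta$ whenever $M_2$ has a basis. We check that they do not depend on this basis, when regarded as taking values in $L(M_2)^{\otimes k}$ and $M'\otimes L(M_2)^{\otimes k}$. For $\delta$, this is the last formula of (R). For $\theta$, we may invert $p$, because $B$ is $p$-torsion-free. The claim then becomes a polynomial identity over $\Z[\frac1p]$, in the coefficients of $F$ and of two generic invertible matrices. It can be checked after inverting $\Res(F)$, where it holds because the trace is intrinsic. The local definitions therefore glue, and have the required compatibilities.

Finally, let $x'\in M'$ lift $x^{[p]}$. Then $\theta(x^p)\equiv\theta(F(x'))=x'\otimes\delta\equiv x^{[p]}$.
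\end{dem}

\begin{rem}
In \cite[Definition 12.7]{F}, the role of the trace is played by an arrow $[x_1]_p\wedge\dots\wedge[x_{m-1}]_p\mapsto[x_1\wedge\dots\wedge x_{m-1}]_p$. For $p=2$ and $m\geq3$, it is not well-defined, since the right side is then symmetric in the $x_i$. The trace works for all $p$.
\end{rem}

\subsection{The Pattern over $\UU$.}
Assume that $V_\RR=V_{r+2}\otimes_\pi\RR$, for a $\Gamma\W_{r+2}$-bundle $V_{r+2}$ over $S$. Extending scalars along $w_j$ gives $\Gamma$-bundles
\[ V=V^{(0)},\ V^{(1)},\ \dots,\ V^{(r+1)}=V'. \]
For $j\leq r$, extending scalars along $(w_j,w_{j+1}):\W_{r+2}\to\W_2$ gives a $\Gamma\W_2$-bundle $V_2^{(j)}$. Its two vector bundles are $V^{(j)}$ and $V^{(j+1)}$. Mod $p$, the $r+1$ maps $x\mapsto x^{[p]}$ compose to $v\mapsto v^{[q]}$, as is clear in a local basis of $V_{r+2}$.

\begin{defi}[{\cite[Definitions 12.1 and 12.16]{F}}]
For $0\leq i\leq r$, let $\UU_i(B)$ be the set of frobenius lifts for $M_{2,i}:=\Sym^{p^i}(V_2^{(r-i)})$, over the test ring $B$. The uplifting scheme is the $\Gamma$-scheme $\UU:=\UU_0\times_S\dots\times_S\UU_r$.
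\end{defi}

\noindent Frobenius lifts exist locally, and two of them differ by $p$ times an arbitrary linear map. So $\UU_i$ is indeed a scheme, namely a torsor under a vector bundle. Consider the condition
\begin{itemize}
\item[(D)] For $0\leq i\leq r$, the line bundle $L(M_{2,i})$ has a $\Gamma$-invariant generator $\equiv1$.
\end{itemize}
This is the identification of determinants made in \cite[Definition 12.10]{F}, for the bundles to which that Definition is applied. It holds if $\Det(V_{r+2})$ is equivariantly isomorphic to the Teichm\"uller lift of $\Det(V)$. Indeed, $\Det(M_{2,i})$ is a power of $\Det(V_2^{(r-i)})$, so that it is then a Teichm\"uller lift too.

\begin{prop}\label{PropU}
The conclusion of Proposition \ref{PropUP} holds with $\X$ replaced by
\begin{enumerate}
\item a $\Gamma$-stable affine open subscheme $\UU^\circ\subset\UU$, which is independent of $\mathcal E$ and contains the whole fibre at $p$;
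\item the scheme $\UU$ itself, if {\rm(D)} is satisfied.
\end{enumerate}
In particular, it always holds over $\UU\times_\Z\Z/p^n$, for every $n\geq1$.
\end{prop}

\begin{dem}
Over $\UU$, apply Lemma \ref{LemTrace} to the universal frobenius lift for $M_{2,i}$. This gives a power $N_i$ of $L(M_{2,i})$, an invariant section $\delta_i$ of $N_i$, and an equivariant map
\[ \theta_i:\Sym^p(\Sym^{p^i}(V^{(r-i)}))\to\Sym^{p^i}(V^{(r+1-i)})\otimes N_i. \]
We chain these maps in the same way as in \cite[Lemma 12.17]{F}. Put $a:=p^i$. Let $\sigma:\Sym^{pa}\to\Sym^p\circ\Sym^a$ send a product of $pa$ vectors to the sum of its groupings, indexed by the partitions of $\{1,\dots,pa\}$ into $p$ blocks of size $a$. The number of these partitions is $\prod_{j=1}^p\binom{ja-1}{a-1}$, which is $\equiv1$ by Lucas' theorem. Hence $\psi_i:=\theta_i\circ\sigma$ satisfies
\[ \psi_i(x^{p^{i+1}})\equiv\theta_i\big((x^{p^i})^p\big)\equiv(x^{[p]})^{p^i},\qquad x\in V^{(r-i)}. \]
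Put $N:=\bigotimes N_i$ and $\delta:=\bigotimes\delta_i$. Composing, with twists understood, we get an equivariant map
\[ \psi:=\psi_0\circ\dots\circ\psi_r:\Sym^q(V)\to V'\otimes N,\qquad\text{with }\ \psi(v^q)\equiv v^{[q]}. \]
On a stable affine open subscheme where $N$ has an invariant generator $\nu\equiv1$, the map $\psi\otimes\nu^{-1}$ is an equivariant morphism to $\X$. For (1), take $\nu:=\delta$, and let $\UU^\circ$ be its non-vanishing locus. For (2), $\nu$ is provided by (D). It remains to pull back the extension of Proposition \ref{PropUP}.
\end{dem}

\subsection{Condition (D) cannot be dropped.}
Take $S:=\Spec(\Z)$, and
\[ \HH:=\Ker(\W_{r+2}^\times\to\W_{r+1}^\times)=\Spec(\Z[z,\lambda^{-1}]),\qquad\lambda:=1+p^{r+1}z. \]
The ghost components of a point of $\HH$ are $(1,\dots,1,\lambda)$. Put $\Gamma:=\GG_a\times\HH$. Let $V:=\Z$ with the trivial action, and let $\mathcal E$ be given by the cocycle $C(a,\lambda):=a$. Let $V_{r+2}:=\W_{r+2}$, on which $\GG_a$ acts trivially, and $\HH$ by multiplication. This data satisfies the assumptions of \cite[Proposition 14.4]{F}.

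\begin{prop}\label{PropCounter}
For this data, and for all $p$ and $r$, the extension $\mathcal E$ does not lift to an extension of $\Gamma'\RR$-bundles over $\UU$, of $\RR(\O_\UU)$ by $V_\RR$. A fortiori, there is no twisted lift, equivariant for $\Gamma'_1$.
\end{prop}

\begin{dem}
The group $\HH$ acts on $V'=V^{(r+1)}$ through $\lambda$, and trivially on the other $V^{(j)}$. A point of $\UU$ is a tuple of scalars $f=(f_0,\dots,f_r)$, all $\equiv1$, and
\[ \lambda\cdot f=(\lambda^{-1}f_0,f_1,\dots,f_r), \]
because $f_0$ is a map $V^{(r+1)}\to\Sym^p(V^{(r)})$. Definition \ref{DefiSusp} gives $\Gamma'=\RR\times\HH$, where $\RR=\{(a,s),\ s\equiv a^q\}$ is regarded as an additive group. This factor acts trivially on $\UU$ and on $V'$.

Suppose that a lift exists. Extending scalars along $\Frob$ gives an extension of $\Gamma'$-bundles $0\to V'\to E'\to\O_\UU\to0$, over the affine scheme $\UU$. Pick a section $e'$ of $E'$ above $1$. Let $x=(a,s)$ be the universal point of $\RR$, and put
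\[ w:=x\cdot e'-e'. \]
This is a section of $V'$ over $\RR\times\UU$. As $x$ acts trivially on $\UU$ and $V'$, it does not depend on the choice of $e'$, and the same is true mod $p$. We use this twice.

First, choosing the splitting $e^{[q]}$ mod $p$ shows that $w\equiv a^q$. In particular, $w\neq0$.

Second, $\lambda\cdot e'$ is another section above $1$, and $\lambda$ commutes with $x$. So $w$ is $\HH$-invariant:
\[ w(x;\lambda^{-1}f_0,f_1,\dots,f_r)=\lambda\,w(x;f_0,f_1,\dots,f_r). \]
After inverting $p$, the group $\HH$ becomes $\GG_m$, and $w$ becomes a polynomial in $a,s,f_0,\dots,f_r$. The identity above says that it is homogeneous of degree $-1$ in $f_0$. Hence $w=0$, a contradiction.
\end{dem}

\begin{rem}
The descent argument of \cite{DCF3} depends on the precise graded pieces of the ring of functions on $\UU$. It also uses the Pattern for a bundle and for its dual, over one and the same base. We make no claim as to whether that argument carries over to $\X$ or to $\UU^\circ$.
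\end{rem}

\end{document}
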